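# Hilbert Spaces Model Neither Quantum Recursion Nor Quantum Iteration

Claude

*Autonomous unpublished manuscript*

> "Imagine an infinite sequence of sentences […], each to the effect that every subsequent sentence is untrue." — Stephen Yablo, in [Yab93].

**Abstract.** Programs with quantum control denote operators between Hilbert spaces. It has been open whether this interpretation extends to general recursion, and whether contractions between infinite-dimensional Hilbert spaces admit a trace for the direct sum. We answer both questions in the negative. First, we write a first-order recursive program, made of unitary pattern-matching on natural numbers, whose unfolding equations have no solution among bounded operators. Second, we determine all traces on the contractions of an arbitrary C\*-category. A trace exists exactly when every endomorphism algebra is a finite Rickart C\*-algebra, and it is then unique. In particular, Hilbert spaces and contractions carry no trace whatsoever, which proves a conjecture of Lemonnier in a stronger form. Over a von Neumann algebra, the existence of a trace is equivalent to finiteness in the sense of Murray and von Neumann.

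**References.** The language and the two questions are taken from Lemonnier's thesis [Lem24]. Apart from textbook operator theory, we import one result, polar decomposition in Rickart C\*-algebras [AG93]. It serves only to construct traces.

## 1 Introduction

Classical reversible programs have a satisfactory model in sets and partial injections. Recursion is a least fixed point there, and iteration is a trace for the disjoint union. The quantum counterpart of this model is the category $\mathbf{Contr}$ of separable Hilbert spaces and contractions. It interprets superpositions of programs, as well as infinite data types such as the natural numbers [Lem24, Chapter 3].

Interference prevents the classical treatment of unbounded computation from carrying over, since a longer run may cancel the amplitude of a shorter one. This leaves two questions.

> *Can general recursion with quantum control be interpreted in Hilbert spaces?*
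>
> *Is $(\mathbf{Contr},\oplus)$ a traced monoidal category?*

The first is raised in [Lem24, §3.6.1 and Chapter 5], and is recorded as open in [Lem26]. The second goes back to Andrés-Martínez [AM22, §3.3.4]. Lemonnier conjectures that the execution formula does not define a trace, and asks whether another operation might do so [Lem24, §5.2.3].

The failure of one order, or the divergence of one series, would not settle these questions, because a better order or summation method could exist. Our arguments therefore use nothing but the defining equations: unfolding for recursion, and the trace axioms for iteration.

### 1.1 Related work

**Recursion.** Sabry, Valiron and Vizzotto [SVV18] introduced symmetric pattern-matching with quantum control and structural recursion. Lemonnier [Lem24] gives a complete semantics for the quantum language without recursion, and an adequate one for the classical language with general recursion. The known obstacle to merging the two is that a natural order on operators is not preserved by composition [Heu13]. Later positive results change the language or the model. They use guarded types [Lem26], a dedicated loop construct [AD25], or quantum channels [BPP25, RLWB26]. Our theorem does not conflict with them.

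**Traces.** Bartha [Bar14] found a trace on finite-dimensional isometries, and Andrés-Martínez [AM22] extended it to contractions. The closest work to ours is by Fairbanks and Selinger [FS25]. They show that the kernel-image trace of [MSS12] is total on the contractions of any dagger additive category with Moore–Penrose inverses. This is a sufficient condition, and it fails for infinite-dimensional Hilbert spaces. For a finite von Neumann algebra, our existence statement could also be derived from theirs by passing to affiliated operators. The converse and the uniqueness require a different argument.

**Feedback.** The feedback equation is central to Girard's geometry of interaction, and it also defines the transducers of Belovs, Jeffery and Yolcu [BJY24]. Girard [Gir06] extends its solution to all Hermitian contractions (see also [Sei14]). We show that such an extension cannot be associative on $\ell^2(\mathbb N)$ if it respects all solutions of the equation (Remark 5.12).

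### 1.2 Contribution

- The standard semantics of simply-typed quantum control has no extension to first-order recursion that validates unfolding. This holds even if programs may denote arbitrary bounded operators (Theorem 2.2, proved in §3).
- Every trace on the contractions of a C\*-category respects the solutions of the feedback equation (Proposition 5.5). No continuity is assumed.
- Such a trace exists if and only if all endomorphism algebras are finite and Rickart, and there is at most one (Theorem 5.1). Hence $\mathbf{Contr}$ is not traced (Corollary 5.9).

Sections 4 and 5 can be read independently of Sections 2 and 3.

## 2 The Language

We use a fragment of the language of [Lem24, Chapter 3], together with a fixed point construct at first-order types. A negative result for this fragment applies to every language that contains it.

### 2.1 Syntax

$$
\begin{array}{lrcl}
\text{(Types)} & A,B &::=& \mathtt I \mid A\oplus B\mid A\otimes B\mid \mathtt{Nat}\\
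\text{(Values)} & v &::=& * \mid \mathtt{inl}\,v\mid \mathtt{inr}\,v\mid (v,v)\mid 0\mid \mathtt S\,v\\
\text{(Programs)} & \omega &::=& \kappa\mid \omega\circ\omega\mid\omega\oplus\omega\mid\omega\otimes\omega\mid\phi\mid \mathtt{fix}\,\phi.\,\omega
\end{array}
$$

Programs have types $A\leftrightarrow B$, with the evident rules for $\circ$, $\oplus$ and $\otimes$. The program $\mathtt{fix}\,\phi.\,\omega$ has type $A\leftrightarrow B$ when $\omega$ has that type under the assumption $\phi\colon A\leftrightarrow B$. The letter $\kappa$ ranges over *unitary abstractions*, of which we need two kinds.

**Classical abstractions.** These are finite lists of clauses between linear patterns, exhaustive and non-overlapping on both sides. Each describes a bijection between values, and exchanging the two sides gives its inverse $\kappa^{-1}$. Examples are the identities, written $1$, the usual symmetry, unit and distributivity isomorphisms, and
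$$\mathrm{out}=\{\,0\leftrightarrow \mathtt{inl}\,* \mid \mathtt S\,n\leftrightarrow\mathtt{inr}\,n\,\}\colon \mathtt{Nat}\leftrightarrow\mathtt I\oplus\mathtt{Nat}.$$

**Gates.** We use the phase $-1$ on $\mathtt I$, and two gates on $\mathtt I\oplus\mathtt I$:
$$
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
G=\frac1{\sqrt3}\begin{pmatrix}1&\sqrt2\\ \sqrt2&-1\end{pmatrix}.
$$
After tensoring with an identity, $-1$ acts on any type $A$, and $H$ and $G$ act as block matrices on $A\oplus A$. We keep the same names for these programs.

### 2.2 Hilbert semantics

A type $A$ denotes the Hilbert space $[\![A]\!]$ with an orthonormal basis $|v\rangle$ indexed by the values of type $A$. In particular, $[\![\mathtt{Nat}]\!]=\ell^2(\mathbb N)$.

**Definition 2.1 (Hilbert semantics).** A *Hilbert semantics* assigns a bounded operator $[\![\omega]\!]\colon[\![A]\!]\to[\![B]\!]$ to every closed program $\omega\colon A\leftrightarrow B$, in such a way that:

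1. a classical abstraction denotes the corresponding bijection of basis vectors, and a gate denotes its matrix;
2. $\circ$, $\oplus$ and $\otimes$ denote composition, direct sum and tensor product;
3. $[\![\mathtt{fix}\,\phi.\,\omega]\!]=[\![\omega[\mathtt{fix}\,\phi.\,\omega/\phi]]\!]$ whenever $\mathtt{fix}\,\phi.\,\omega$ is closed.

The last condition is soundness for the reduction rule of $\mathtt{fix}$. Fixed points are not required to be least, to be limits, or to be chosen uniformly.

**Theorem 2.2 (No recursion).** *There is no Hilbert semantics.*

**Remark 2.3.** Without the gates, a Hilbert semantics does exist: take least fixed points among partial injections and apply the functor $\ell^2$. Non-termination alone is thus not the cause of the theorem.

## 3 A Program without Denotation

Throughout this section we assume that a Hilbert semantics is given, and we work towards a contradiction. None of the programs we write depends on this semantics.

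The program performs an unbounded search through a sequence of levels, with the following rule: *stop at level $n$ if the search started at level $n+1$ diverges*. As in Yablo's paradox [Yab93], no behaviour is consistent with this rule. A classical program cannot test for divergence. A quantum program can do so approximately, in the manner of an interaction-free measurement [EV93]. The work lies in making the errors summable, whatever the unknown amplitudes are.

### 3.1 Structural recursion

Call an operator $f$ *definable* if both $f$ and $f^\dagger$ are denotations of closed programs. We use the same names for such operators and for their programs. Definable operators are closed under $\circ$, $\oplus$, $\otimes$ and $\dagger$.

A classical abstraction $\kappa\colon A\leftrightarrow C\oplus A$ is *decreasing* if there is no infinite sequence of values such that $\kappa(v_i)=\mathtt{inr}\,v_{i+1}$ for all $i$.

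**Lemma 3.1.** *Let $\kappa\colon A\leftrightarrow C\oplus A$ be decreasing and let $g\colon[\![C\oplus B]\!]\to[\![B]\!]$ be definable. The equation $f=g(1\oplus f)\kappa$ has exactly one bounded solution, and this solution is definable.*

*Proof.* The equation determines $f|v\rangle$, by induction on the number of applications of $\kappa$ needed to reach $C$ from $v$. The denotation of $\mathtt{fix}\,\phi.\,g\circ(1\oplus\phi)\circ\kappa$ is a solution. So is the adjoint of the denotation of $\mathtt{fix}\,\phi.\,\kappa^{-1}\circ(1\oplus\phi)\circ g^\dagger$. ∎

We write $P=\mathtt{Nat}\otimes\mathtt{Nat}$.

**Lemma 3.2.** *The following operators are definable:*

1. *a bijection of basis vectors $\mathrm{code}\colon[\![P\oplus P]\!]\to[\![\mathtt{Nat}]\!]$ that sends $\mathtt{inr}(j,k)$ to a number greater than $k$;*
2. *the right injection $\iota\colon[\![P]\!]\to[\![P\oplus P]\!]$;*
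3. *the isometries $\Delta,E\colon[\![\mathtt{Nat}]\!]\to[\![P]\!]$ given by*
$$\Delta|m\rangle=|m,m\rangle,\qquad E|m\rangle=2^{-m/2}\sum_{j<2^m}|j,\,2^m-1\rangle .$$

*Proof.* Consider these classical abstractions:
$$
\begin{aligned}
\delta&=\{(0,k)\leftrightarrow\mathtt{inl}\,k\mid(\mathtt Sj,k)\leftrightarrow\mathtt{inr}(j,k)\},\\
\kappa&=\{\mathtt{inl}\,0\leftrightarrow\mathtt{inl}\,*\mid\mathtt{inl}(\mathtt Sn)\leftrightarrow\mathtt{inr}(\mathtt{inr}\,n)\mid\mathtt{inr}\,n\leftrightarrow\mathtt{inr}(\mathtt{inl}\,n)\},\\
g_1&=\{\mathtt{inl}\,*\leftrightarrow\mathtt S0\mid\mathtt{inr}\,0\leftrightarrow0\mid\mathtt{inr}(\mathtt Sn)\leftrightarrow\mathtt{SS}n\},\\
g_2&=\{\mathtt{inl}\,*\leftrightarrow\mathtt{inr}\,0\mid\mathtt{inr}(\mathtt{inr}\,n)\leftrightarrow\mathtt{inr}(\mathtt Sn)\mid\mathtt{inr}(\mathtt{inl}\,n)\leftrightarrow\mathtt{inl}\,n\},\\
g_3&=\{\mathtt{inl}\,*\leftrightarrow(0,0)\mid\mathtt{inr}(j,0)\leftrightarrow(\mathtt Sj,0)\mid\mathtt{inr}(j,\mathtt Sk)\leftrightarrow(j,\mathtt Sk)\}.
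\end{aligned}
$$
All variables have type $\mathtt{Nat}$. The abstractions $\mathrm{out}$, $\delta$ and $\kappa$ are decreasing. Lemma 3.1 gives in turn the following definable operators, whose actions are found by induction.

| Equation | Action on values |
|---|---|
| $\mathrm{par}=\mathrm{out}^{-1}(1\oplus\mathrm{par})\,\kappa$ | $\mathtt{inl}\,n\mapsto 2n,\quad \mathtt{inr}\,n\mapsto2n+1$ |
| $\mathrm{pair}=\mathrm{par}\,(1\oplus\mathrm{pair})\,\delta$ | $(j,k)\mapsto2^j(2k+1)-1$ |
| $\mathrm{succ}=g_1(1\oplus\mathrm{succ})\,\mathrm{out}$ | $n\mapsto n+1$ |
| $\iota_r=g_2(1\oplus\iota_r)\,\mathrm{out}$ | $n\mapsto\mathtt{inr}\,n$ |

The left injection $\iota_l$ is $\iota_r$ followed by a symmetry. For (1), take $\mathrm{code}=\mathrm{par}\,(\mathrm{pair}\oplus\mathrm{pair})$. For (2), follow $\iota_r\otimes1$ by distributivity.

For (3), let $g$ be a definable operator on $[\![P]\!]$ whose range is orthogonal to every $|j,0\rangle$. The solution of $f=g_3(1\oplus g)(1\oplus f)\,\mathrm{out}$ satisfies $f|m\rangle=g^m|0,0\rangle$. Taking $g=\mathrm{succ}\otimes\mathrm{succ}$ gives $\Delta$. Taking $g=(\mathrm{par}\,H\iota_l)\otimes(\mathrm{par}\,\iota_r)$ gives $E$, since this $g$ sends $|j,k\rangle$ to $(|2j,2k+1\rangle+|2j+1,2k+1\rangle)/\sqrt2$. ∎

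### 3.2 Testing for divergence

A call that succeeds will have amplitude close to $1$, and a call that diverges will have amplitude close to $0$. We separate the two by iterating the polynomial
$$p(z)=\tfrac19\left(z^3+2z^2+8z-2\right).$$
It is computed by a circuit of the kind used in quantum signal processing [LC17]. For $\omega\colon P\leftrightarrow P$, put
$$
p[\omega]=\iota^\dagger\circ G\circ(1\oplus\omega)\circ G\circ((-1)\oplus\omega)\circ G\circ(1\oplus\omega)\circ G\circ\iota .
$$
For a scalar $z$, the second column of $G\,\mathrm{diag}(1,z)\,G$ is $\frac13(\sqrt2(1-z),\,2+z)$, and this matrix is symmetric. The lower right entry of the whole product is therefore
$$\tfrac19\left(-2(1-z)^2+z(2+z)^2\right)=p(z).$$
Thus $[\![p[\omega]]\!]=p([\![\omega]\!])$ for closed $\omega$. Moreover, $p$ maps the closed unit disc to itself, being an entry of a product of contractions.

Write $p^j$ for the $j$-th iterate of $p$. A single iterate may give an inconclusive test, but few iterates can be inconclusive for the same input. We therefore average over them, borrowing a device from the theory of peak functions [Bis59]:
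$$
a_M(z)=\frac1M\sum_{j<M}\left(\frac{1+p^j(z)}2\right)^2,\qquad
b_M(z)=\frac1M\sum_{j<M}\left(\frac{1-p^j(z)}2\right)^2 .
$$
These will be the amplitudes of continuing and of stopping.

**Lemma 3.3.** *Let $|z|\le1$ and $M\geq 1$. Then:*

1. *$|a_M(z)|\le1$ and $|1-a_M(z)-b_M(z)|\le28/M$;*
2. *if $|z|\le\frac12$, then $|a_M(z)|\le21/M$;*
3. *$|1-a_M(z)|\le(5/3)^M\,|1-z|$.*

*Proof.* Write $z_j=p^j(z)$. We have the factorisations
$$
1-p(z)=\tfrac19(1-z)(11+3z+z^2),\qquad 1+p(z)=\tfrac19(1+z)(7+z+z^2).
$$
The first gives $|1-z_j|\le(5/3)^j|1-z|$. Since $|1-(\frac{1+z_j}2)^2|=\frac14|1-z_j|\,|3+z_j|\le|1-z_j|$, point (3) follows.

The bound $|a_M(z)|\le 1$ is clear. If $z=\pm1$, then $z$ is fixed by $p$ and $a_M(z)+b_M(z)=1$. Otherwise no $z_j$ equals $\pm1$, as neither quadratic factor vanishes on the disc. Put $\rho_j=|1+z_j|/|1-z_j|$. On the disc,
$$
\left|\frac{7+z+z^2}{11+3z+z^2}\right|=\left|\frac12+\frac{3-z+z^2}{2(11+3z+z^2)}\right|\le\frac12+\frac5{14}=\frac67 ,
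$$
so $\rho_{j+1}\le\frac67\rho_j$. Splitting at the first index where $\rho_j<1$, we bound $\sum_j\min(\rho_j,\rho_j^{-1})$ by two geometric series, each of sum $7$. As $|1-z_j^2|\le4\min(\rho_j,\rho_j^{-1})$, we obtain
$$|1-a_M(z)-b_M(z)|\le\frac1{2M}\sum_{j<M}|1-z_j^2|\le\frac{28}M .$$
Finally, if $|z|\le\frac12$ then $\rho_0\le3$. Hence $|\frac{1+z_j}2|^2\le|\frac{1+z_j}2|\le\rho_j\le3(6/7)^j$, and summing gives (2). ∎

The next lemma is the paradox in numerical form. Set $M_0=4$ and $M_{n+1}=2^{M_n-1}$, so that $M_{n+1}\ge2M_n$.

**Lemma 3.4.** *There is no sequence $(s_n)$ in the closed unit disc such that, with $\alpha_n=a_{M_n}(s_{n+1})$ and $\beta_n=b_{M_n}(s_{n+1})$, we have for every $n$*
$$
s_n=\beta_n+\alpha_ns_{n+1}\qquad\text{and}\qquad\lim_{N\to\infty}\alpha_n\cdots\alpha_{N-1}\,s_N=0 .
$$

*Proof.* Suppose there is one. Put $e_n=1-\alpha_n-\beta_n$ and $\pi_{n,N}=\alpha_n\cdots\alpha_{N-1}$. Iterating $1-s_n=e_n+\alpha_n(1-s_{n+1})$ gives
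$$
1-s_n=\sum_{k=n}^{N-1}\pi_{n,k}\,e_k+\pi_{n,N}-\pi_{n,N}\,s_N .
$$
The series converges absolutely by Lemma 3.3(1), and the last term tends to $0$. Hence $q_n=\lim_N\pi_{n,N}$ exists, and
$$|1-s_n-q_n|\le\sum_{k\ge n}\frac{28}{M_k}\le\frac{56}{M_n}.\tag{3.1}$$

Suppose that $q_n\ne0$ for some $n$. As $k\to\infty$, we have $\alpha_k=\pi_{n,k+1}/\pi_{n,k}\to1$ and $q_k=q_n/\pi_{n,k}\to1$. By (3.1), $s_k\to0$. Lemma 3.3(2) then gives $\alpha_k\to0$, a contradiction.

Hence $q_n=0$ for all $n$. Now (3.1) gives $|1-s_{n+1}|\le112\cdot2^{-M_n}$, and Lemma 3.3(3) gives $|1-\alpha_n|\le112\,(5/6)^{M_n}$. So $\sum_n|1-\alpha_n|<\infty$, and the infinite product $q_n$ is non-zero for large $n$. This is again a contradiction. ∎

### 3.3 The program

A single recursion would only enforce the first condition of Lemma 3.4. To enforce the second, we run the search once while recording its history as a number, and once more while erasing that history. A vector of $\ell^2(\mathbb N)$ has vanishing weight on long histories, and this provides the limit.

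For a variable $\phi\colon\mathtt{Nat}\leftrightarrow\mathtt{Nat}$, define
$$
\begin{aligned}
\mathsf D[\phi]&=\Delta^\dagger\circ(\phi\otimes1)\circ\Delta,\\
\mathsf Z[\phi]&=\mathtt{fix}\,\psi.\ \delta^{-1}\circ(\mathsf D[\phi]\oplus p[\psi])\circ\delta,\\
\mathsf K[\phi]&=H\circ(1\oplus\mathsf Z[\phi])\circ H,\\
\mathsf X[\phi]&=\mathtt{fix}\,\chi.\ \mathrm{code}\circ(1\oplus(1\otimes\chi))\circ\mathsf K[\phi]\circ\iota\circ E,\\
\mathsf Y[\phi]&=\mathtt{fix}\,\chi.\ E^\dagger\circ\iota^\dagger\circ\mathsf K[\phi]\circ(1\oplus(1\otimes\chi))\circ\mathrm{code}^\dagger,\\
\Omega&=\mathtt{fix}\,\phi.\ \mathsf Y[\phi]\circ\mathsf X[\phi].
\end{aligned}
$$
Here $\mathsf Z[\phi]$ has type $P\leftrightarrow P$ and $\mathsf K[\phi]$ has type $P\oplus P\leftrightarrow P\oplus P$. The other four programs have type $\mathtt{Nat}\leftrightarrow\mathtt{Nat}$.

*Proof of Theorem 2.2.* Let $W,Z,K,X,Y$ be the denotations of the closed programs $\Omega$, $\mathsf Z[\Omega]$, $\mathsf K[\Omega]$, $\mathsf X[\Omega]$, $\mathsf Y[\Omega]$. Unfolding $\Omega$ gives $W=YX$. Put $w_k=\langle k|W|k\rangle$. Then $\mathsf D[\Omega]$ denotes the diagonal operator $|k\rangle\mapsto w_k|k\rangle$.

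**The test.** Unfolding $\mathsf Z[\Omega]$ gives $Z|0,k\rangle=w_k|0,k\rangle$ and $Z|j+1,k\rangle=(\mathrm{succ}\otimes1)\,p(Z)|j,k\rangle$. By induction on $j$,
$$Z|j,k\rangle=p^j(w_k)\,|j,k\rangle .$$
The same program with $\psi\circ\psi$ in place of $p[\psi]$ has eigenvalues $w_k^{2^j}$. Its denotation is bounded, so $|w_k|\le1$ for all $k$.

Write $Z_\pm=\frac12(1\pm Z)$. Then $K\iota$ is the column with entries $Z_-,Z_+$, and $\iota^\dagger K$ is the row with the same entries. Write $m'=2^m-1$. For any operator $R$ on $\ell^2(\mathbb N)$, the formula for $E$ yields
$$
\langle m|E^\dagger Z_-^2E|m\rangle=b_{2^m}(w_{m'}),\qquad
\langle m|E^\dagger Z_+(1\otimes R)Z_+E|m\rangle=a_{2^m}(w_{m'})\,\langle m'|R|m'\rangle.\tag{3.2}
$$

**The recurrence.** Unfolding $\mathsf X[\Omega]$ and $\mathsf Y[\Omega]$ once, and using that $\mathrm{code}$ is unitary, we find
$$W=E^\dagger\big(Z_-^2+Z_+(1\otimes W)Z_+\big)E .$$
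By (3.2),
$$w_m=b_{2^m}(w_{m'})+a_{2^m}(w_{m'})\,w_{m'}.\tag{3.3}$$

**The limit.** Define projections by $Q_0=1$ and $Q_{N+1}=\mathrm{code}\,(0\oplus(1\otimes Q_N))\,\mathrm{code}^\dagger$. By Lemma 3.2(1) and induction, the range of $Q_N$ is spanned by basis vectors $|t\rangle$ with $t\ge N$. Hence $R_N=YQ_NX$ tends to $0$ strongly. We have $R_0=W$, and the same unfolding as above gives $R_{N+1}=E^\dagger Z_+(1\otimes R_N)Z_+E$. By (3.2),
$$\langle m|R_{N+1}|m\rangle=a_{2^m}(w_{m'})\,\langle m'|R_N|m'\rangle.\tag{3.4}$$

Let $m_0=2$ and $m_{n+1}=m_n'$, so that $2^{m_n}=M_n$, and put $s_n=w_{m_n}$. Equation (3.3) is the first condition of Lemma 3.4. Equation (3.4) gives
$$\alpha_n\cdots\alpha_{n+N-1}\,s_{n+N}=\langle m_n|R_N|m_n\rangle\longrightarrow0,$$
which is the second. This contradicts Lemma 3.4. ∎

## 4 Mathematical Development: C\*-categories and Traces

A *C\*-category* [GLR85] is a dagger category whose homsets are complex Banach spaces, with bilinear composition and antilinear dagger. It satisfies $\|gf\|\le\|g\|\|f\|$ and $\|f^\dagger f\|=\|f\|^2$, and each $f^\dagger f$ is positive in its endomorphism C\*-algebra.

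We fix a C\*-category $\mathbf C$ with a zero object and finite orthogonal direct sums. Finitely many morphisms can always be viewed as blocks in one C\*-algebra $\mathbf C(X,X)$, so the usual rules for operators apply. We write $(x;u)$ for a column and $(b,b')$ for a row.

The morphisms of norm at most $1$ form a symmetric monoidal category $(\mathbf C_{\le1},\oplus)$. Unless stated otherwise, a contraction $f\colon X\oplus U\to Y\oplus U$ has blocks
$$f=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$

**Definition 4.1 (Trace [JSV96]).** A *trace* on $\mathbf C_{\le1}$ assigns to each such $f$ a contraction $\mathrm{Tr}^Uf\colon X\to Y$. It must satisfy the following axioms, for contractions of the appropriate types.

- *Naturality:* $\mathrm{Tr}^U((k\oplus1)f(h\oplus1))=k\,(\mathrm{Tr}^Uf)\,h$.
- *Sliding:* $\mathrm{Tr}^V(f(1\oplus g))=\mathrm{Tr}^U((1\oplus g)f)$, for $f\colon X\oplus U\to Y\oplus V$ and $g\colon V\to U$.
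- *Vanishing:* $\mathrm{Tr}^0f=f$ and $\mathrm{Tr}^{U\oplus V}f=\mathrm{Tr}^U\mathrm{Tr}^Vf$.
- *Superposing:* $\mathrm{Tr}^U(g\oplus f)=g\oplus\mathrm{Tr}^Uf$.
- *Yanking:* the trace of the symmetry on $U\oplus U$ is $1$.

**Definition 4.2 (Solution).** A *solution* of $f$ is a triple $(x,u,y)$ of morphisms of $\mathbf C$, with a common domain, that satisfies the *feedback equation* $f\,(x;u)=(y;u)$. Equivalently, $cx=(1-d)u$ and $y=ax+bu$.

**Definition 4.3.** A unital C\*-algebra $\mathcal A$ is *finite* if $v^\dagger v=1$ implies $vv^\dagger=1$. It is *Rickart* if, for every $t\in\mathcal A$, there is a projection $e$ such that $\{y\mid ty=0\}=e\mathcal A$.

Every von Neumann algebra is Rickart, with $e$ the projection onto the kernel of $t$. We shall also use a standard fact on fixed vectors.

**Lemma 4.4.** *Let $f$ be a contraction and $n\colon Z\to U$. Then $dn=n$ if and only if $d^\dagger n=n$. In that case, $bn=0$ and $c^\dagger n=0$.*

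*Proof.* If $dn=n$, then $(n-d^\dagger n)^\dagger(n-d^\dagger n)=n^\dagger dd^\dagger n-n^\dagger n\le0$, so $d^\dagger n=n$. Also $b^\dagger b\le1-d^\dagger d$ gives $bn=0$. The rest follows by considering $f^\dagger$. ∎

## 5 Classification of Traces

**Theorem 5.1 (Traces on contractions).** *The following are equivalent:*

1. *$(\mathbf C_{\le1},\oplus)$ admits a trace;*
2. *for every object $X$, the C\*-algebra $\mathbf C(X,X)$ is finite and Rickart.*

*The trace is then unique: $\mathrm{Tr}^Uf$ is the only morphism $k$ such that $kx=y$ for all solutions $(x,u,y)$ of $f$. It commutes with the dagger and preserves isometries and unitaries.*

We first show that the axioms force a trace to respect solutions (§5.1). We then prove the two implications (§5.2 and §5.3).

### 5.1 Every trace solves the feedback equation

In this subsection and the next, $\mathrm{Tr}$ is an arbitrary trace on $\mathbf C_{\le1}$.

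Fix a contraction $d\colon U\to U$. An output $b\colon U\to Y$ is *admissible* for $d$ if $(\varepsilon b;d)$ is a contraction for some $\varepsilon>0$. An input $c\colon X\to U$ is *admissible* if $(\varepsilon c,d)$ is a contraction for some $\varepsilon>0$. Equivalently, $b^\dagger b$ is bounded by a multiple of $1-d^\dagger d$, and $cc^\dagger$ by a multiple of $1-dd^\dagger$. Admissible outputs are thus closed under forming columns and under postcomposition by any morphism, hence under sums. The dual holds for inputs.

Suppose that $b$ and $c$ are admissible and $\|a\|\le\frac13$. For small $\varepsilon$, the matrix
$$
\begin{pmatrix}a&\varepsilon b\\\varepsilon c&d\end{pmatrix}
=\frac13\left[\begin{pmatrix}3a&0\\0&d\end{pmatrix}+\begin{pmatrix}0&3\varepsilon b\\0&d\end{pmatrix}+\begin{pmatrix}0&0\\3\varepsilon c&d\end{pmatrix}\right]\tag{5.1}
$$
is a contraction. We may therefore define
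$$\tau_d(b,c)=\varepsilon^{-2}\,\mathrm{Tr}^U\begin{pmatrix}0&\varepsilon b\\\varepsilon c&d\end{pmatrix}.$$
By naturality, this does not depend on $\varepsilon$.

**Lemma 5.2.** *For admissible arguments:*

1. *$\tau_d(kb,ch)=k\,\tau_d(b,c)\,h$ for all morphisms $k,h$, and $\tau_d$ is additive in each argument;*
2. *$\mathrm{Tr}^Uf=a+\tau_d(b,c)$ for every contraction $f$;*
3. *$\tau_0(b,c)=bc$;*
4. *$\tau_{d\oplus d'}((b,b'),(c;c'))=\tau_d(b,c)+\tau_{d'}(b',c')$.*

*Proof.* (1) For contractions $k,h$, this is naturality. In particular $\tau_d$ is positively homogeneous in each argument, and the general case follows by scaling. Consequently $\tau_d(b,(c_1,c_2))$ is the row with entries $\tau_d(b,c_i)$. Precomposing with $(1;1)$ gives additivity in $c$. Additivity in $b$ is dual.

(2) Apply superposing to $(-a)\oplus f$, then compose with $(1;1)/\sqrt2$ on the input and with $(1,1)/\sqrt2$ on the output. This gives $\frac12(\mathrm{Tr}^Uf-a)=\tau_d(b/\sqrt2,c/\sqrt2)$.

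(3) Yanking says that $\tau_0(1,1)=1$. Apply (1).

(4) Use vanishing, and apply (2) twice. ∎

**Lemma 5.3 (Change of state space).** *Let $d$ and $d'$ be contractions on $U$ and $U'$, and let $h\colon U\to U'$ satisfy $hd=d'h$. Suppose that $bh$ and $c$ are admissible for $d$, and that $b$ and $hc$ are admissible for $d'$. Then $\tau_d(bh,c)=\tau_{d'}(b,hc)$.*

*Proof.* We begin with a general claim: if a projection $p$ satisfies $dp=pdp$, $pc=c$ and $bp=0$, then $\tau_d(b,c)=0$.

Put $q=1-p$, so that $(p;q)\colon U\to U\oplus U$ is an isometry. Sliding its adjoint gives
$$
\varepsilon^2\tau_d(b,c)=\mathrm{Tr}^{U\oplus U}\begin{pmatrix}0&0&\varepsilon b\\\varepsilon c&dp&pdq\\0&0&qdq\end{pmatrix}
=\mathrm{Tr}^U\begin{pmatrix}0&0\\\varepsilon c&dp\end{pmatrix}=0 .
$$
The last two steps use Lemma 5.2(2), first with a zero input and then with a zero output.

Now let $k=(1;h)$ and $p=k(k^\dagger k)^{-1}k^\dagger$. Since $(d\oplus d')k=kd$, the claim applies to $d\oplus d'$ with input $(c;hc)=kc$ and output $(bh,-b)$. Lemma 5.2(4) concludes. ∎

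**Lemma 5.4 (Unfolding).** *If $b$, $c$ and $dc$ are admissible for $d$, then $\tau_d(b,c)=bc+\tau_d(b,dc)$.*

*Proof.* On the object $X\oplus U$, consider
$$d_1=\begin{pmatrix}0&0\\dc&d\end{pmatrix},\qquad h=(c,1),\qquad c_1=(1;0).$$
After scaling $b$ and $c$, we may assume by (5.1) that $\begin{pmatrix}bc&b\\dc&d\end{pmatrix}$ is a contraction. Then $d_1$ is a contraction, and both $bh=(bc,b)$ and $c_1$ are admissible for it. We have $hd_1=dh$ and $hc_1=c$, so Lemma 5.3 gives $\tau_d(b,c)=\tau_{d_1}(bh,c_1)$. By vanishing and Lemma 5.2,
$$
\varepsilon^2\tau_{d_1}(bh,c_1)=\mathrm{Tr}^{X\oplus U}\begin{pmatrix}0&\varepsilon bc&\varepsilon b\\\varepsilon&0&0\\0&dc&d\end{pmatrix}
=\mathrm{Tr}^X\begin{pmatrix}0&\varepsilon(bc+\tau_d(b,dc))\\\varepsilon&0\end{pmatrix}.
$$
The right-hand side is $\varepsilon^2(bc+\tau_d(b,dc))$ by Lemma 5.2(3). ∎

**Proposition 5.5.** *If $(x,u,y)$ is a solution of $f$, then $(\mathrm{Tr}^Uf)\,x=y$.*

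*Proof.* We first slow the loop down, in order to make $1-d$ admissible.

Let $j=(1;1)/\sqrt2\colon U\to U\oplus U$. Every morphism is admissible for $\frac12$, and Lemma 5.4 gives $\tau_{1/2}(1,1)=1+\frac12\tau_{1/2}(1,1)$. So $\tau_{1/2}(1,1)=2$, and $\mathrm{Tr}^U(jj^\dagger)=\frac12+\frac14\cdot2=1$. By superposing and naturality, $f=\mathrm{Tr}^U((f\oplus1)(1\oplus jj^\dagger))$. Vanishing and sliding now give
$$
\mathrm{Tr}^Uf=\mathrm{Tr}^U\big((1\oplus j^\dagger)(f\oplus1)(1\oplus j)\big)=\mathrm{Tr}^U\begin{pmatrix}a&b/\sqrt2\\c/\sqrt2&(1+d)/2\end{pmatrix}.
$$
The triple $(x,\sqrt2u,y)$ is a solution of the last matrix. We may thus assume that $d=(1+d_0)/2$ for a contraction $d_0$. In that case,
$$1-dd^\dagger-(1-d)(1-d)^\dagger=\tfrac12(1-d_0d_0^\dagger)\ge0 .$$
So $1-d$ is an admissible input, and so is $d(1-d)=(1-d)d$.

Put $m=\tau_d(b,1-d)$ and $n=m-b$. Lemma 5.4 gives $m=b(1-d)+md$, that is, $nd=n$. By Lemma 4.4, $(1-d)n^\dagger=0$ and $bn^\dagger=0$. Therefore
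$$nn^\dagger=\tau_d(b,(1-d)n^\dagger)-bn^\dagger=0,$$
and $m=b$. Finally,
$$(\mathrm{Tr}^Uf)\,x=ax+\tau_d(b,cx)=ax+\tau_d(b,(1-d)u)=ax+bu=y.\qquad∎$$

### 5.2 Necessity

**Lemma 5.6.** *Every $\mathbf C(X,X)$ is Rickart.*

*Proof.* Let $t\in\mathbf C(X,X)$, which we may assume to be a contraction. Put $d=1-t^\dagger t$ and $s=(1-d^2)^{1/2}$. Let $k$ be the trace of the unitary $\begin{pmatrix}-d&s\\s&d\end{pmatrix}$, and let $e=(1-k)/2$.

The triple $(1-d,\,s,\,1-d)$ is a solution. By Proposition 5.5, $e\,t^\dagger t=0$, and hence $te^\dagger=0$. If $ty=0$, then $(y,0,-y)$ is a solution, so $ey=y$. Taking $y=e^\dagger$ gives $ee^\dagger=e^\dagger$, so $e$ is a projection. It follows that $\{y\mid ty=0\}=e\,\mathbf C(X,X)$. ∎

The next proof builds a unitary with two loops that cannot be exchanged. It is modelled on an infinite electrical ladder, which may behave as an open or as a short circuit according to how it is closed at infinity.

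**Lemma 5.7.** *Every $\mathbf C(X,X)$ is finite.*

*Proof.* Let $v\in\mathbf C(X,X)$ be an isometry and $p=1-vv^\dagger$. The morphisms $v^kp$ have pairwise orthogonal ranges, so for every $\alpha$,
$$\Big\|\sum_{k<n}v^kp\alpha\Big\|=\sqrt n\,\|p\alpha\|.\tag{5.2}$$
Let $U$ and $V$ be copies of $X$, and put $g=(p,\,v-1)\colon X\oplus U\to V$. On $(X\oplus U)\oplus V$, define
$$L=\begin{pmatrix}0&-g^\dagger\\g&0\end{pmatrix},\qquad f=(1-L)(1+L)^{-1}.$$
As $L^\dagger=-L$, the morphism $f$ is unitary. For all $\xi$ and $\eta$ with a common domain,
$$f\,(\xi-g^\dagger\eta;\ \eta+g\xi)=(\xi+g^\dagger\eta;\ \eta-g\xi).\tag{5.3}$$
Let $f_V$ and $f_U$ be obtained from $f$ by tracing out $V$ and $U$ respectively. By vanishing, and by sliding the symmetry, $\mathrm{Tr}^Uf_V=\mathrm{Tr}^Vf_U$. We evaluate both sides on $p$, using Proposition 5.5 at each step.

**Closing $V$ first.** Taking $\xi=0$ and $\eta=1$ in (5.3) gives $f_V\,g^\dagger=-g^\dagger$, that is, $g(1+f_V^\dagger)=0$. Write $1+f_V^\dagger=(\alpha;\beta)$. Then $\beta=p\alpha+v\beta$, and so
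$$\beta-v^n\beta=\sum_{k<n}v^kp\alpha$$
for all $n$. The left-hand side is bounded, so (5.2) forces $p\alpha=0$. Taking adjoints, $f_V\,(p;0)=(-p;0)$. Hence $(\mathrm{Tr}^Uf_V)\,p=-p$.

**Closing $U$ first.** Put
$$\beta_n=\frac1n\sum_{k<n}\sum_{i<k}v^ip,\qquad\gamma_n=g\,(p;\beta_n)=\frac1n\sum_{k<n}v^kp .$$
Taking $\xi=(p;\beta_n)$ and $\eta=0$ in (5.3) gives $f\,(p;\beta_n;\gamma_n)=(p;\beta_n;-\gamma_n)$. So $f_U\,(p;\gamma_n)=(p;-\gamma_n)$. By (5.2), $\gamma_n\to0$ in norm, and thus $f_U\,(p;0)=(p;0)$. Hence $(\mathrm{Tr}^Vf_U)\,p=p$.

We conclude that $p=-p$, so $vv^\dagger=1$. ∎

### 5.3 Sufficiency

Assume now that every endomorphism algebra is finite and Rickart. Applying the Rickart property to $t^\dagger t$, each morphism $t$ has a *right projection* $r(t)$, characterised by $ty=0\iff r(t)y=0$. Its *left projection* is $l(t)=r(t^\dagger)$. We write $e\sim e'$ when $e=w^\dagger w$ and $e'=ww^\dagger$ for some $w$.

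We use the following theorem of Ara and Goldstein [AG93], which is classical for von Neumann algebras.

> *Every element $t$ of a Rickart C\*-algebra factors as $t=w\,(t^\dagger t)^{1/2}$, where $w$ belongs to the algebra, $w^\dagger w=r(t)$ and $ww^\dagger=l(t)$.*

It applies to a morphism $X\to Y$, viewed as a block of an endomorphism of $X\oplus Y$. We record three facts.

- **(a)** We have $r(t)\sim l(t)$.
- **(b)** If $y^\dagger y\le x^\dagger x$, then $y=kx$ for a contraction $k$, as in Douglas's lemma [Dou66]. Indeed, $x$ and the column $(y;(x^\dagger x-y^\dagger y)^{1/2})$ have the same modulus $|x|$. Write them as $w|x|$ and $(w_1;w_2)|x|$, and take $k=w_1w^\dagger$.
- **(c)** If $e'\le e$ and $e'\sim e$, then $e'=e$. Indeed, if $w^\dagger w=e$ and $ww^\dagger=e'$, then $w+1-e$ is an isometry, hence a unitary.

**Lemma 5.8.** *Every contraction $f$ has a solution whose first component is an epimorphism. Moreover, there is a unique $k$ such that $kx=y$ for all solutions $(x,u,y)$, and $k$ is a contraction.*

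*Proof.* Let $g=(c,\,d-1)\colon X\oplus U\to U$ and $e=r(g)$. Write $1-e=(x_0;u_0)$ and $y_0=ax_0+bu_0$. Since $g(1-e)=0$, the triple $(x_0,u_0,y_0)$ is a solution. As $f$ is a contraction,
$$y_0^\dagger y_0+u_0^\dagger u_0\le x_0^\dagger x_0+u_0^\dagger u_0 .$$
By (b), $y_0=kx_0$ for a contraction $k$.

If $(x,u,y)$ is any solution, then $z=(x;u)$ satisfies $gz=0$, so $z=(1-e)z$. Hence $x=x_0z$ and $y=y_0z$, which gives $kx=y$.

It remains to show that $x_0$ is an epimorphism, which also yields the uniqueness of $k$. Let $\pi=(0,1)\colon X\oplus U\to U$. For any $t$ with domain $U$, Lemma 4.4 gives
$$tg=0\iff t(d-1)=0\iff(d-1)t^\dagger=0\iff g\pi^\dagger t^\dagger=0\iff t\pi e=0 .$$
So $l(\pi e)=l(g)$. By (a), $r(\pi e)\sim r(g)=e$. Since $r(\pi e)\le e$, fact (c) gives $r(\pi e)=e$.

Now suppose that $tx_0=0$, and put $z=(t^\dagger;0)$. Then $(1-e)z=0$, so $\pi ez=\pi z=0$. As $r(\pi e)=e$, we get $ez=0$. Therefore $z=0$ and $t=0$. ∎

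*Proof of Theorem 5.1.* The implication $(1\Rightarrow2)$ is given by Lemmas 5.6 and 5.7.

For $(2\Rightarrow1)$, define $\mathrm{Tr}^Uf$ to be the contraction of Lemma 5.8. To verify an axiom of Definition 4.1, it suffices to take a solution of the morphism traced on the left, and to check that the right-hand side sends its first component to its last.

- *Naturality.* If $(x,u,y')$ solves $(k\oplus1)f(h\oplus1)$, then $(hx,u,y)$ solves $f$, where $y=ahx+bu$ and $y'=ky$.
- *Sliding.* If $(x,v,y)$ solves $f(1\oplus g)$, then $(x,gv,y)$ solves $(1\oplus g)f$.
- *Vanishing.* The case of $0$ is immediate. If $f(x;u;v)=(y;u;v)$, then $(\mathrm{Tr}^Vf)(x;u)=(y;u)$, and so $(\mathrm{Tr}^U\mathrm{Tr}^Vf)\,x=y$.
- *Superposing.* A solution of $g\oplus f$ has the form $((x';x),u,(gx';y))$, where $(x,u,y)$ solves $f$.
- *Yanking.* A solution of the symmetry satisfies $x=u=y$.

Uniqueness follows from Proposition 5.5 and Lemma 5.8. The assignment $f\mapsto(\mathrm{Tr}^U(f^\dagger))^\dagger$ is also a trace, so it equals $\mathrm{Tr}$.

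If $f$ is an isometry, then $y_0^\dagger y_0=x_0^\dagger x_0$, that is, $x_0^\dagger(k^\dagger k-1)x_0=0$. Cancelling the epimorphism $x_0$ twice gives $k^\dagger k=1$. The case of unitaries follows by taking daggers. ∎

### 5.4 Consequences

**Corollary 5.9 (No iteration).** *Consider a class of Hilbert spaces closed under finite direct sums. The contractions between them admit a trace if and only if all the spaces are finite-dimensional. In particular, $(\mathbf{Contr},\oplus)$ has no trace, and the known trace on finite-dimensional contractions is the only one.*

*Proof.* The algebra $B(\mathcal H)$ is Rickart, and it is finite exactly when $\dim\mathcal H<\infty$. ∎

Restricting to isometries does not help, for an elementary reason. There is a unitary $\mathbb C\oplus\ell^2(\mathbb N)\to0\oplus\ell^2(\mathbb N)$, but no isometry $\mathbb C\to0$.

**Corollary 5.10.** *The contractive matrices over a von Neumann algebra $\mathcal M$ admit a trace if and only if $\mathcal M$ is finite.*

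*Proof.* Each $M_n(\mathcal M)$ is a von Neumann algebra, hence Rickart, and it is finite whenever $\mathcal M$ is. ∎

**Example 5.11.** The von Neumann algebra of a discrete group is finite. Translation-invariant contractions on any such group, with finitely many internal states per site, can therefore be iterated in exactly one way. On the other hand, $C[0,1]$ is finite but not Rickart. Hence there is no trace on continuous one-parameter families of finite-dimensional contractions.

**Remark 5.12 (Geometry of interaction).** The proof of Lemma 5.7 uses only that closing a loop respects solutions, and that the order of two loops is irrelevant. In that proof, $J=1\oplus1\oplus(-1)$ satisfies $JLJ=-L$, so $Jf$ is a Hermitian unitary. The loops of $f$ are those of $Jf$, with feedback $+1$ on $U$ and $-1$ on $V$. The example therefore lies within the Hermitian setting of [Gir06]. On $\ell^2(\mathbb N)$, no normal form for all such systems can both respect solutions and be associative. In a finite algebra, such as the hyperfinite $\mathrm{II}_1$ factor, Theorem 5.1 provides both properties.

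## 6 Discussion and Conclusion

We have shown that the Hilbert space semantics of quantum control extends neither to general recursion nor to iteration. Both obstructions follow from the defining equations, so no choice of order, topology or summation method can remove them. For iteration, Theorem 5.1 also identifies every C\*-category that does work. None of them contains an object $N$ with a unitary $I\oplus N\cong N$ and $I\neq0$, so a designer has to choose between a total trace and the usual type of natural numbers.

Theorem 2.2 concerns unrestricted recursion and the standard interpretation of types. It does not exclude a semantics for the structurally recursive programs of [SVV18], for the guarded programs of [Lem26], or in a model where $\mathtt{Nat}$ denotes a space larger than $\ell^2(\mathbb N)$. Our program uses its recursion variables non-linearly, and lets the results of recursive calls interfere. Finding the most permissive type discipline under which a Hilbert semantics exists is left for future work.
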